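\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\large\bf Algebraic Liouville Decoherence of $N$ Flavours\\
in a Random D-particle Foam with Dark Energy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Mavromatos and Sarkar solved their master equation for flavour oscillations in a D-particle foam for two flavours, with a recoil matrix that commutes with the masses, and with the square of the random recoil replaced by its mean. A cosmological constant then gives exponential damping. We remove all three restrictions. For $N$ flavours and a random Hermitian recoil matrix that is fixed during the flight, we prove that the averaged probabilities approach $1/N$ as $\mathcal I(t)^{-(N-1)}$, where $\mathcal I$ is the integrated dark-energy coefficient. We obtain the amplitude exactly, at any coupling. A cosmological constant thus gives a power law, and the foam alone an inverse power of $\ln t$. For weak foam we give the oscillation probability with an error bound uniform in time. If the recoil is redrawn at a rate $\nu$, the damping rate cannot exceed $\nu$, and for three or more flavours it equals $\nu$ when $\nu$ is small. We also prove, with its constant, the small-gap law for random Liouvillians predicted by Can, Oganesyan, Orgad and Gopalakrishnan, in the orthogonal and unitary classes.
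\end{abstract}

\section{Introduction and Motivation}

If space-time fluctuates at the Planck scale, matter may evolve as an open quantum system \cite{hawking,ehns}. Flavour oscillations are a sensitive test of this idea. Searches for the effect usually assume a constant Lindblad generator, and hence exponential damping \cite{lisi,stuttard}. This includes the recent IceCube analysis \cite{icecube}, which names D-brane foam among the reasons to test a rate quadratic in the energy.

Mavromatos and Sarkar \cite{ms} obtained such a rate from the Liouville-string description of D-particle foam. Their decoherence term is a double commutator with the recoil velocity $p\,r$, where $p$ is the momentum and $r=r_0\mathbf 1+r_i\sigma_i$ is a Gaussian random matrix. Its coefficient,
\begin{equation}
\Omega(t)=\Omega_0+\frac{\widetilde\gamma}{a+t}+\frac{\widetilde\Gamma}{1+bt^2},
\qquad \mathcal I(t)=\int_0^t\Omega(s)\,ds ,
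\label{omega}
\end{equation}
combines a cosmological constant, the foam, and a relaxing dark energy. They set $r_1=r_2=0$, solved the equation for constant $r_0,r_3$, and replaced $r_3^2$ by its mean $\sigma^2$. Their solution gives
\begin{equation}
P_{1\to2}=\tfrac12\sin^22\theta\,\left[1-e^{-4x}\cos(E_2-E_1)t\right],
\qquad x\equiv\sigma^2p^2\mathcal I(t).
\label{old}
\end{equation}
Exponential damping is then the signature of $\Omega_0>0$.

The replacement matters, since the mean of $\exp(-4r_3^2p^2\mathcal I)$ is $(1+8x)^{-1/2}$. That mixtures of Lindblad evolutions can decay algebraically is familiar \cite{budini}. The difficult case is the full model. There $r$ does not commute with the Hamiltonian, the generators at different times do not commute, and the average includes recoils that relax arbitrarily slowly. We treat this case, for any number of flavours.

Later work on stochastic foam averaged unitary evolutions over a random metric, and found damping laws that depend on the distribution chosen \cite{ms2,alexandre}. Non-exponential laws also arise from scale-invariant baths \cite{arguelles}. For non-random generators with time-dependent rates there are relaxation criteria \cite{dimeglio} and solvable examples \cite{bakker}. The work closest to ours is that of Can, Oganesyan, Orgad and Gopalakrishnan \cite{coog}, on time-independent random Liouvillians. From a golden-rule argument and numerical evidence they predicted the power with which small gaps become improbable. The exponent $d$ below, and its origin in a nearly decoupled level, are theirs. We supply a proof at all couplings, the exact amplitude, and the averaged evolution for time-dependent $\Omega$.

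We state the results in Sections 3--5 and prove them in the Appendices. The master equation is taken as given.

\section{Decoherence with a random recoil: general formalism}

\subsection{Master equation and assumptions}

Momentum is conserved by the equation of \cite{ms}. For sharp momentum, the $N\times N$ density matrix in the mass basis obeys
\begin{equation}
\partial_t\rho=-i[H,\rho]-w(t)\sum_{a=1}^k[r_a,[r_a,\rho]],
\qquad w=p^2\Omega,\qquad J(t)=\int_0^tw=p^2\mathcal I .
\label{master}
\end{equation}
Powers of the Planck mass are absorbed in $\Omega$. We allow $k$ recoil matrices, for instance one per spatial direction. Ref.~\cite{ms} has $N=2$ and $k=1$. We assume the following.
\begin{itemize}
\item[(i)] $H=\mathrm{diag}(E_1,\dots,E_N)$, with $N\ge2$ and distinct $E_j$. The dispersion relation is arbitrary, so relativistic probes are included.
\item[(ii)] $w\ge0$ is continuously differentiable, and $W\equiv\sup w+\int_0^\infty|\dot w|\,dt$ is finite. Then $w_0=\lim_{t\to\infty}w$ exists. For (\ref{omega}), $w_0=p^2\Omega_0$.
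\item[(iii)] The $r_a$ are real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$). They have a positive continuous joint density $f(r)$, which falls faster than any power of $|r|=(\sum_a\tr r_a^2)^{1/2}$.
\end{itemize}
The density refers to Lebesgue measure in the independent real and imaginary parts of the entries, and $\E$ denotes the average. As in the solution of \cite{ms}, the recoil is constant during the flight. We relax this in Section 5.3.

By the \emph{Gaussian foam} we mean $f\propto\exp(-|r|^2/4\sigma^2)$. For $N=\beta=2$ it has independent $r_0,\dots,r_3$ of variance $\sigma^2$.

\subsection{Notation}

We use the scalar product $(X,Y)=\tr X^\dagger Y$, its norm, and the induced norm on linear maps. The traceless matrix $X=\rho-\mathbf 1/N$ satisfies
\begin{equation}
\dot X=(A-wK)X,\qquad AX=-i[H,X],\qquad K=C^*C,\qquad CX=\big(i[r_a,X]\big)_{a=1}^k .
\label{abstract}
\end{equation}
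We write $X(t)=\Phi(t)X(0)$, and restrict all maps to traceless matrices. Since $A^*=-A$,
\begin{equation}
\frac{d}{dt}\|X\|^2=-2w\|CX\|^2 .
\label{energy}
\end{equation}
Thus $\|\Phi\|\le1$. Note also that $\|K\|\le2|r|^2$.

Let $\omega$ run over the distinct values of $E_j-E_l$, zero included, and let $\delta$ be the least distance between two of them. Write $A=-i\sum_\omega\omega\Pi_\omega$, with orthogonal projectors $\Pi_\omega$, and define
\begin{equation}
\bar K=\sum_\omega\Pi_\omega K\Pi_\omega,\qquad T=\frac{4N^2}{\delta},\qquad \eta=TW,\qquad h=1+\eta\|K\| .
\label{defs}
\end{equation}
Here $\bar K$ is the secular part of $K$, and $\eta\|K\|$ compares the decoherence rate with the oscillation frequencies.

\section{Loss of coherence for a given recoil}

The recoil links the mass states $j$ and $l$ with strength $g_{jl}=\sum_a|(r_a)_{jl}|^2$. Let
\begin{equation}
\kappa=\min_S\sum_{j\in S,\ l\notin S}g_{jl},
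\label{kappa}
\end{equation}
where $S$ runs over the non-empty proper subsets of mass states. We show in Appendix A that, for every recoil and every time,
\begin{equation}
e^{-\|K\|J(t)}\|X(0)\|\ \le\ \|X(t)\|\ \le\ 2\exp\left(-\frac{\kappa J(t)}{4N^3h^2}\right)\|X(0)\| .
\label{bound}
\end{equation}
When $\kappa>0$, which has probability one, all states therefore tend to $\mathbf 1/N$ if and only if $\int_0^\infty\Omega\,dt=\infty$.

For $k=1$ the map $K$ has a kernel of dimension at least $N-1$, so this decay requires the mass splittings as well as the recoil. The exponent in (\ref{bound}) is linear in $\kappa$, and no small coupling is assumed. This gives the control over slowly relaxing recoils that the average requires.

\section{Solution of the master equation at late times}

By (\ref{bound}), only recoils with $\kappa$ of order $1/J$ retain information at late times. The most probable way to achieve this is to nearly isolate one mass state $j$. Placing that state first, we write
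\begin{equation}
r_a=(r_a)_{jj}\mathbf 1+\begin{pmatrix}0&v_a^\dagger\\ v_a&B_a\end{pmatrix},\qquad
H=E_j\mathbf 1+\begin{pmatrix}0&0\\0&D\end{pmatrix}.
\label{blocks}
\end{equation}
The blocks $v_a$, $B_a$ and $D$ depend on $j$. We denote by $r^0$ the recoil with all the $v_a$ set to zero. Define
\begin{equation}
d=\frac{\beta k(N-1)}2,\qquad
e_j=\sqrt{\frac N{N-1}}\left(|j\rangle\langle j|-\frac{\mathbf 1}N\right),
\end{equation}
so that the $v_a$ have $2d$ real components and $\|e_j\|=1$.

Our main result, proved in Appendix A, is as follows. \emph{Under assumptions (i)--(iii),}
\begin{equation}
\E\|\Phi(t)\|\le\mathrm{const}\,(1+J(t))^{-d}\qquad\text{for all }t.
\label{upper}
\end{equation}
\emph{If $J(t)\to\infty$, then for every traceless $X$}
\begin{equation}
\lim_{t\to\infty}J(t)^d\;\E\,\Phi(t)X={\sum_j}'c_j\,(e_j,X)\,e_j ,
\label{main}
\end{equation}
\emph{with the positive amplitudes}
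\begin{equation}
c_j=\left(\frac{\pi(N-1)}{2N}\right)^{d}\int dr^0f(r^0)\,
\Big|\det\Big(1+iw_0D^{-1}\sum_aB_a^2\Big)\Big|^\beta .
\label{cj}
\end{equation}
The primed sum runs over all $j$ if $N\ge3$. For $N=2$ it has only the term $j=1$, because isolating either state isolates both.

The exponent does not depend on $f$. The dark-energy history enters only through $J(t)$ and the final value $w_0$. For the Gaussian foam,
\begin{equation}
c_j=\left(\frac{N-1}{4N\sigma^2}\right)^dZ_j,\qquad
Z_j=\E\,\Big|\det\Big(1+iw_0D^{-1}\sum_aB_a^2\Big)\Big|^\beta\ \ge1 .
\label{Z}
\end{equation}
If $\Omega$ relaxes to zero, then $Z_j=1$, which is the golden-rule value. A cosmological constant makes $Z_j>1$. This is a Zeno effect: the block-diagonal recoil dephases state $j$ from the others and slows its decay.

\section{Flavour oscillation}

\subsection{Late times}

Let $|\alpha\rangle=\sum_jU_{\alpha j}|j\rangle$ be the flavour states, and put $V_{\alpha j}=|U_{\alpha j}|^2-1/N$. From (\ref{main}), the averaged transition probability is
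\begin{equation}
P_{\alpha\to\alpha'}=\frac1N+\frac N{N-1}\,\frac1{J^d}\,{\sum_j}'c_jV_{\alpha j}V_{\alpha'j}+o(J^{-d}).
\label{prob}
\end{equation}
For $\alpha=\alpha'$ the coefficient is strictly positive unless every $|U_{\alpha j}|^2$ equals $1/N$.

For the Gaussian foam with $k=1$ and $\beta=2$, the averages in (\ref{Z}) are elementary (Appendix A). For the two-flavour model of \cite{ms}, with all four $r_\mu$ retained, we find
\begin{equation}
P_{1\to2}=\frac12-\frac{(1+12\xi^2)\cos^22\theta}{16\,x}+o(x^{-1}),\qquad
\xi=\frac{2\sigma^2w_0}{E_2-E_1}.
\label{two}
\end{equation}
For three flavours,
\begin{align}
P_{\alpha\to\alpha'}&=\frac13+\frac1{24\,x^2}\sum_{j=1}^3Z_jV_{\alpha j}V_{\alpha'j}+o(x^{-2}),\label{three}\\
Z_j&=1+18(\xi_l^2+\xi_m^2)+12\,\xi_l\xi_m+360\,\xi_l^2\xi_m^2 .\label{Z3}
\end{align}
Here $l$ and $m$ are the two states other than $j$, and $\xi_l=2\sigma^2w_0/(E_l-E_j)$.

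With the history (\ref{omega}), a cosmological constant gives decay as $t^{-d}$, where (\ref{old}) gives an exponential. For $\Omega_0=0$ and $\widetilde\gamma>0$ the decay is as $(\ln t)^{-d}$, where (\ref{old}) gives a power. The limit also changes, from $\frac12\sin^22\theta$ to $1/N$.

\subsection{Weak foam at all times}

In (\ref{prob}) the oscillating terms belong to the remainder. For weak foam we can follow them throughout the evolution. Appendix B shows that, for every recoil,
\begin{equation}
\sup_{t\ge0}\big\|\Phi(t)-e^{tA-J(t)\bar K}\big\|\le2\eta\|K\| .
\label{secular}
\end{equation}
The approximation is the secular one of Davies \cite{davies}; see \cite{burgarth,ikeuchi} for recent error estimates. The right side of (\ref{secular}) contains neither the time nor the slowest relaxation rate, so it can be averaged.

Take the Gaussian foam, and suppose that the differences $E_j-E_l$ with $j\ne l$ are all distinct. Then, with an error of at most $8kN^2\sigma^2\eta$ at all times,
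\begin{equation}
P_{\alpha\to\alpha'}\simeq\frac1N+\mathcal R(x)\sum_jV_{\alpha j}V_{\alpha'j}
+2\mathcal D(x)\sum_{j<l}\mathrm{Re}\left[U_{\alpha j}U^*_{\alpha l}U^*_{\alpha'j}U_{\alpha'l}e^{-i(E_j-E_l)t}\right].
\label{weak}
\end{equation}
The damping factor which replaces $e^{-4x}$ is
\begin{equation}
\mathcal D(x)=(1+8x)^{-k/2}(1+4x)^{-\beta k/2}(1+2x)^{-\beta k(N-2)} .
\label{D}
\end{equation}
The population factor is $\mathcal R=(\E\tr e^{-2JL}-1)/(N-1)$, where $L$ acts on $\mathbb R^N$ by $(Ly)_j=\sum_lg_{jl}(y_j-y_l)$. For two flavours $\mathcal R=(1+8x)^{-\beta k/2}$. For three flavours with $k=1$ and $\beta=2$,
\begin{equation}
\mathcal R(x)=\frac{2}{\sqrt3\,(1+4x)}\sum_\pm\int_0^{\pi/3}\frac{d\phi}{[\,2(1+4x)\cos\phi\pm4x\,]^2}.
\label{R3}
\end{equation}
At large $x$ the end point $\phi=\pi/3$ gives $\mathcal R\sim1/(24x^2)$. This is an independent check of the coefficient in (\ref{three}).

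\subsection{Recoil with a finite memory}

Suppose now that the recoil is redrawn independently from $f$ at the times of a Poisson process of rate $\nu$. This is the strong-collision model of spin relaxation \cite{hayano}. Let $G(t)$ be the resulting averaged propagator. The following statements are proved in Appendix B.

Fast redrawing justifies the use of the mean generator, as in \cite{ms}. For the Gaussian foam with $\beta=2$, uniformly in time,
\begin{equation}
G(t)=e^{-4Nkx}e^{tA}+O(\sigma^2W/\nu).
\label{fast}
\end{equation}

Next take any $f$ and a pure cosmological constant, $w\equiv w_0>0$. Define the asymptotic damping rate by $\Gamma_\infty=-\limsup_{t\to\infty}t^{-1}\ln\|G(t)\|$. Then
\begin{equation}
\Gamma_\infty\le\nu ,
\label{ceiling}
\end{equation}
however large $p^2\Omega_0$ may be.

Let $F=\E\Phi$ be the average without redrawing, and let $F_\infty=\lim t^dF(t)$, which is given by (\ref{main}). If $d>1$, then $\nu_0=1/\int_0^\infty\|F\|\,dt$ is positive, and for $\nu<\nu_0$
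\begin{equation}
\lim_{t\to\infty}t^de^{\nu t}G(t)=(1-\nu\mathcal F)^{-1}F_\infty(1-\nu\mathcal F)^{-1},
\qquad \mathcal F=\int_0^\infty F\,dt .
\label{lock}
\end{equation}
Throughout this range $\Gamma_\infty=\nu$ exactly. The damping is exponential, but its rate measures the memory of the foam and is independent of $\Omega_0$ and $p$. With one complex recoil matrix, $d>1$ means $N\ge3$. The two-flavour Gaussian model has $d=1$, and there $\Gamma_\infty<\nu$ for every $\nu>0$.

\subsection{Comparison with other approaches}

For constant $w$, the leading term of (\ref{fast}) is the ``state selection'' model of \cite{stuttard,icecube}, with rate $\Gamma=4Nk\sigma^2p^2\Omega_0$. For three flavours and $k=1$, a fixed recoil of the same variance replaces $e^{-\Gamma t}$ in the oscillating terms by
\begin{equation}
\mathcal D=(1+2\Gamma t/3)^{-1/2}(1+\Gamma t/3)^{-1}(1+\Gamma t/6)^{-2}.
\end{equation}
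The two agree to first order in $\Gamma t$, so data that probe only slight damping do not distinguish them. At $\Gamma t=6$, however, $\mathcal D\approx0.037$ while $e^{-\Gamma t}\approx0.0025$.

Finally we return to random Liouvillians. Let $w\equiv w_0>0$, and let $\Delta$ be the gap, that is, the smallest decay rate among the eigenvalues of $A-w_0K$. It was predicted in \cite{coog} that the density of $\Delta$ behaves as $\Delta^{d-1}$ near zero, at every dissipation strength. Other analytic results concern large $N$ \cite{can,sa} or a vanishing Hamiltonian \cite{can,kawabata}. In Appendix C we prove, for Gaussian $r_a$ and every $w_0>0$, that
\begin{equation}
\mathrm{Prob}(\Delta\le s)\sim\frac1{d!}\left(\frac{(N-1)\,s}{4N\sigma^2w_0}\right)^d{\sum_j}'Z_j
\qquad(s\to0),
\label{gap}
\end{equation}
where $d!$ is Euler's gamma function at $d+1$. This holds for fixed $H$. It also holds when $H$ is an independent Gaussian matrix of the same class $\beta$, as in \cite{coog}. In that case $\sum'Z_j$ is averaged over $H$, and the average is finite. Equation (\ref{gap}) establishes the prediction, in integrated form, for $\beta=1,2$. It also shows that the golden rule gives the right exponent but misses the factors $Z_j$.

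\section{Conclusions}

We have found the late-time flavour probabilities of the D-particle foam model for any number of flavours, a general recoil matrix, and any dark-energy history of bounded variation with divergent integral. For a recoil fixed during the flight, the damping is algebraic in $\mathcal I(t)$. A cosmological constant leaves a definite trace in the amplitude, through the determinant (\ref{cj}). It does not by itself produce exponential damping, whose rate is limited by the rate at which the foam forgets the recoil.

At strong coupling we have determined only the leading, non-oscillating term. The range $\nu<\nu_0$ is sufficient for (\ref{lock}), and we do not claim that it is maximal. Like \cite{ms}, we have kept $p$ constant, so a cosmological application of (\ref{prob}) requires its regime to be reached before the redshift is appreciable. We have not included matter effects or fitted data.

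\section*{Appendix A: Derivation of the late-time law}

\subsection*{Decay over one time window}

We use Haraux's comparison of damped and undamped motion \cite{haraux}, keeping track of the constants. There are at most $N^2$ frequencies, and $|\int_0^Te^{i(\omega-\omega')\tau}d\tau|\le2/\delta$ for $\omega\ne\omega'$. Hence
\begin{equation}
\int_0^T\|Ce^{\tau A}X\|^2d\tau\ge\Big(T-\frac{2N^2}\delta\Big)\sum_\omega\|C\Pi_\omega X\|^2=\frac T2(X,\bar KX).
\label{gram}
\end{equation}
For a solution of (\ref{abstract}), variation of constants gives
\[
Ce^{(\tau-s)A}X(s)=CX(\tau)+\int_s^\tau Ce^{(\tau-\tau')A}C^*\,CX(\tau')\,w(\tau')\,d\tau' .
\]
Take norms in $L^2([s,s+T],w\,d\tau)$. By the Cauchy--Schwarz inequality, the norm of the last term is at most $\|K\|\int_s^{s+T}w\le\eta\|K\|$ times that of $CX$. The norm of the left side is therefore at most $h$ times that of $CX$. Let $w_-(s)$ be the minimum of $w$ on $[s,s+T]$. Using (\ref{energy}) and (\ref{gram}), we obtain
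\begin{equation}
\|X(s)\|^2-\|X(s+T)\|^2\ge h^{-2}\,Tw_-(s)\,(X(s),\bar KX(s)).
\label{window}
\end{equation}

Suppose that $\bar K\ge\mu\ge0$, and apply (\ref{window}) to the consecutive complete windows in $[s,t]$. The sum of $Tw_-$ over these windows is at least
\[
J(t)-J(s)-T\int_0^\infty|\dot w|-T\sup w=J(t)-J(s)-\eta .
\]
Since $\mu\eta/h^2\le\eta\|K\|/h^2\le1/4$, it follows that
\begin{equation}
\|X(t)\|\le2\exp\left(-\frac{\mu\,[J(t)-J(s)]}{2h^2}\right)\|X(s)\| .
\label{decay}
\end{equation}
The argument applies equally on any $A$-invariant subspace, with $C$ restricted to that subspace.

\subsection*{A lower bound on $\bar K$}

The \emph{spread} of a Hermitian matrix is the difference between its extreme eigenvalues. Let $Y=\mathrm{diag}(y_j)$ be real, with spread $\ell$. Two consecutive values in the ordered list of the $y_j$ differ by at least $\ell/N$. Dividing the states there gives
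\begin{equation}
\|CY\|^2=\sum_{j,l}g_{jl}(y_j-y_l)^2\ge2\kappa\ell^2/N^2 .
\label{cut}
\end{equation}
If $Y$ is traceless, then $\ell^2\ge\|Y\|^2/N$. Treating real and imaginary parts separately, we find $\|CX\|^2\ge2\kappa\|X\|^2/N^3$ on the range of $\Pi_0$.

Now let $X$ lie in the range of $\Pi_\omega$, with $\omega\ne0$. It shifts the energy by $\omega$, so it is nilpotent and $X^\dagger X$ is diagonal and singular. The spread of $X^\dagger X$ is thus $\|X\|_\infty^2$, where $\|X\|_\infty$ is the largest singular value. The Leibniz rule gives $\|C(X^\dagger X)\|\le2\|X\|_\infty\|CX\|$. By (\ref{cut}),
\[
\|CX\|^2\ge\frac{\kappa\|X\|_\infty^2}{2N^2}\ge\frac{\kappa\|X\|^2}{2N^3}.
\]
Hence $\bar K\ge\kappa/(2N^3)$, and (\ref{decay}) gives the upper bound in (\ref{bound}). The lower bound follows from (\ref{energy}).

\subsection*{A nearly isolated mass state}

Fix $j$, $r^0$ and $v=(v_1,\dots,v_k)$, and replace $v$ by $\epsilon v$ in (\ref{blocks}). For $N\ge3$, assume that $g_{lm}>0$ for all distinct $l,m\ne j$. For $N=2$, assume that some $B_a\ne0$. This excludes only a null set of $r^0$. Write $e=e_j$. We shall show that, if $t\to\infty$ with $\epsilon=J(t)^{-1/2}\to0$, then
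\begin{equation}
\Phi(t)X\longrightarrow \exp[-q(w_0)]\,(e,X)\,e,\qquad
q(w)=\frac{2N}{N-1}\,v^\dagger(1+w^2M^2)^{-1}v .
\label{slow}
\end{equation}
Here $B$ is the column of blocks $B_1,\dots,B_k$, and $M=BD^{-1}B^\dagger$ is Hermitian. It suffices to treat Hermitian $X$ of unit norm. The constants in this subsection may depend on $r^0$ and $v$, but not on $\epsilon$ or on time.

\medskip\noindent\textit{The fast components.}
Write $C=C_0+\epsilon C_1$ and $K_0=C_0^*C_0$. Then $Ae=C_0e=0$. We claim that the kernel of $\bar K_0$ is spanned by $e$.

A diagonal matrix annihilated by $C_0$ is constant on the states other than $j$. This settles $\omega=0$. Suppose that $X\ne0$ lies in the range of $\Pi_\omega$, with $\omega\ne0$, and that $C_0X=0$. For $N=2$ this contradicts $B_a\ne0$. For $N\ge3$, the matrices $X^\dagger X$ and $XX^\dagger$ are diagonal, singular and annihilated by $C_0$. Each is therefore a multiple of $|j\rangle\langle j|$ or of $\mathbf 1-|j\rangle\langle j|$. They have equal rank and trace, so they coincide. Then $X$ is both normal and nilpotent, which is impossible. This proves the claim.

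Let $K_\perp$ be the compression of $K$ to $e^\perp$. By continuity, its secular part has a positive lower bound for all small $\epsilon$. By (\ref{decay}), the propagator of $A-wK_\perp$ from $s'$ to $s$ has norm at most $2\exp(-\mu_1[J(s)-J(s')])$, with $\mu_1>0$ independent of $\epsilon$.

Write the solution as $ue+Y$, with $Y\perp e$. Put $\chi=C_1e$ and $\psi=C_0^*\chi$. The projection $\psi_\epsilon$ of $C^*\chi$ on $e^\perp$ equals $\psi+O(\epsilon)$. The exact equations are
\begin{equation}
\dot u=-\epsilon^2w\|\chi\|^2u-\epsilon w(\psi_\epsilon,Y),\qquad
\dot Y=(A-wK_\perp)Y-\epsilon wu\,\psi_\epsilon .
\label{split}
\end{equation}
Since $|u|\le1$, the second equation gives
\begin{equation}
\|Y(s)\|\le2\exp[-\mu_1J(s)]+O(\epsilon).
\label{Y}
\end{equation}

\medskip\noindent\textit{The slow component.}
Let $\mathcal O\subset e^\perp$ be the real space of matrices $|y\rangle\langle j|+|j\rangle\langle y|$ with $y\perp|j\rangle$. It contains $\psi$ and is invariant under $A$ and $K_0$. On $\mathcal O$ the map $A-wK_0$ is invertible for every $w\ge0$. Indeed, a null vector $Y$ has $w\|C_0Y\|^2=0$, so $AY=0$, and hence $Y=0$.

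The equation $(A-wK_0)^*\zeta=w\psi$ thus defines $\zeta(w)\in\mathcal O$, smooth on $[0,\sup w]$. Set $z=u+\epsilon(\zeta(w),Y)$ and differentiate, using (\ref{split}). The two terms $\pm\epsilon w(\psi,Y)$ cancel, leaving
\begin{align*}
\dot z&=-\epsilon^2w\,q(w)\,z+O\big(\epsilon^2w\|Y\|+\epsilon^3w+\epsilon|\dot w|\big),\\
q(w)&=\|\chi\|^2+w\,(\psi,(A-wK_0)^{-1}\psi).
\end{align*}

To evaluate $q$, identify an element of $\mathcal O$ with its vector $y$. The scalar product becomes $2\,\mathrm{Re}\,y^\dagger y'$. The maps $A$ and $C_0$ become $-iD$ and $iB$, and $\chi$ becomes $i\sqrt{N/(N-1)}\,v$. Therefore
\[
q(w)=\frac{2N}{N-1}\,\mathrm{Re}\;v^\dagger\left[1-wB(iD+wB^\dagger B)^{-1}B^\dagger\right]v .
\]
The bracket equals $(1-iwM)^{-1}$, as one checks by multiplication. Its Hermitian part is $(1+w^2M^2)^{-1}$. So $q$ is the form given in (\ref{slow}), and $q\ge0$.

By (\ref{Y}), assumption (ii) and $J(t)=\epsilon^{-2}$, the remainder in $\dot z$ integrates to $O(\epsilon)$ over $[0,t]$. Since $z-u=O(\epsilon)$, we obtain
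\[
u(t)=u(0)\exp\left(-\frac1{J(t)}\int_0^tw\,q(w)\,ds\right)+O(\epsilon).
\]
The weighted mean in the exponent tends to $q(w_0)$. Together with (\ref{Y}), this proves (\ref{slow}).

\subsection*{The average over the recoil}

Divide the space of recoils into regions, according to which partition $\{S,S^c\}$ attains the minimum in (\ref{kappa}). Ties form a null set. In a given region, let $v$ denote the entries joining $S$ to $S^c$, and $r^0$ the remaining ones. Then $\kappa=|v|^2$, and $v$ has $2d_S=\beta k|S|(N-|S|)$ real components.

For any $n$ we have $e^{-y/\lambda}\le\mathrm{const}\,\lambda^n(1+y)^{-n}$ when $\lambda\ge1$ and $y\ge0$. Apply this to (\ref{bound}), with $h\le1+2\eta|r|^2$. The rapid decrease of $f$ gives
\begin{equation}
f(r)\,\|\Phi(t)\|\le\mathrm{const}\,(1+|r^0|)^{-n}(1+J|v|^2)^{-n}.
\label{dominate}
\end{equation}
For large $n$, the integral over the region is thus $O(J^{-d_S})$. Since $d_S\ge d$, this proves (\ref{upper}). The constant depends on $H$ only through a lower bound on $\delta$.

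Equality $d_S=d$ holds only for partitions that isolate one state $j$. In such a region we rescale $v\to J^{-1/2}v$, with Jacobian $J^{-d}$. For almost every $r^0$, each fixed rescaled $v$ lies in the region once $J$ is large. The limit of the integrand follows from (\ref{slow}) and the continuity of $f$, and (\ref{dominate}) permits dominated convergence. We obtain (\ref{main}), with $c_j=\int dr^0f(r^0)\int dv\,e^{-q(w_0)}$. The Gaussian integral is
\[
\int dv\,e^{-q(w_0)}=\left(\frac{\pi(N-1)}{2N}\right)^d\det(1+w_0^2M^2)^{\beta/2}.
\]
Finally,
\[
\det(1+w_0^2M^2)=|\det(1+iw_0M)|^2=|\det(1+iw_0D^{-1}B^\dagger B)|^2 .
\]
This gives (\ref{cj}) and shows that $Z_j\ge1$. In the Gaussian foam, $v$ is independent of $r^0$ and has density $(2\pi\sigma^2)^{-d}$ at the origin, which gives (\ref{Z}).

\subsection*{Two and three flavours}

Take $k=1$, $\beta=2$, and units in which $2\sigma^2=1$. For $N=2$, $B$ is Gaussian with variance $2$. Hence $Z_1=1+\xi^2\,\E B^4=1+12\xi^2$.

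For $N=3$, the diagonal entries $b_l,b_m$ of $B$ have variance $2$ and covariance $1$. The squared modulus $y$ of the off-diagonal entry is independent of them, with $\E y^n=n!$. The squared modulus of the determinant in (\ref{Z}) is
\[
\big[1-\xi_l\xi_m(b_lb_m-y)^2\big]^2+\big[\xi_l(b_l^2+y)+\xi_m(b_m^2+y)\big]^2 .
\]
Wick's theorem gives $\E(b_lb_m)^n=1,\,6,\,42,\,456$ for $n=1,2,3,4$. Hence
\begin{align*}
\E(b_lb_m-y)^2&=6, & \E(b_lb_m-y)^4&=360,\\
\E(b_l^2+y)^2&=18, & \E(b_l^2+y)(b_m^2+y)&=12,
\end{align*}
and (\ref{Z3}) follows.

\section*{Appendix B: Weak foam and finite memory}

\subsection*{The uniform error bound}

We may assume $\eta\|K\|\le1$, since both maps in (\ref{secular}) are contractions. Define
\[
Q=\sum_{\omega\ne\omega'}\frac{i\,\Pi_\omega K\Pi_{\omega'}}{\omega-\omega'},\qquad
|X|_*^2=(X,\bar KX)=\sum_\omega\|C\Pi_\omega X\|^2 .
\]
Then $[A,Q]=K-\bar K$. The Cauchy--Schwarz inequality gives $|(Y,QX)|\le\frac T4|Y|_*|X|_*$, so $\|Q\|\le T\|K\|/4$.

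Let $X$ solve (\ref{abstract}) with $\|X(0)\|=1$. Let $Y$ solve $\dot Y=(A+w\bar K)Y$ on $[0,t]$ with $\|Y(t)\|=1$. Both have norm at most one on this interval. The change of $(Y,X)$ between $0$ and $t$ is an arbitrary matrix element of the difference in (\ref{secular}). Direct differentiation gives
\begin{equation}
\frac d{ds}\big(Y,(1-wQ)X\big)=-\dot w\,(Y,QX)-w^2\big(Y,(\bar KQ-QK)X\big).
\label{parts}
\end{equation}
On integration, the boundary terms in $Q$ and the term in $\dot w$ contribute at most $\eta\|K\|/2$. For the last term we use $|\bar KY|_*\le\|K\|\,|Y|_*$ and $|KX|_*\le\|K\|\,\|CX\|$. It contributes at most
\begin{equation}
\frac{\eta\|K\|}4\int_0^tw\,|Y|_*\big(|X|_*+\|CX\|\big)\,ds .
\label{last}
\end{equation}

Equation (\ref{energy}) and its analogue for $Y$ give $\int w\|CX\|^2\le\frac12$ and $\int w|Y|_*^2\le\frac12$. Integrating (\ref{window}) over all $s\ge0$ gives $\int w_-|X|_*^2\le h^2$. Moreover $\int(w-w_-)\le T\int|\dot w|\le\eta$. Hence $\int w|X|_*^2\le h^2+\eta\|K\|\le5$. The expression (\ref{last}) is therefore at most $\frac14(\sqrt{5/2}+\frac12)\eta\|K\|$, and (\ref{secular}) follows. For the Gaussian foam $\E\|K\|\le2\E|r|^2\le4kN^2\sigma^2$, which gives the error quoted for (\ref{weak}).

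\subsection*{The damping factors}

When the non-zero differences $E_j-E_l$ are distinct, each $|j\rangle\langle l|$ with $j\neq l$ is an eigenvector of $\bar K$. Its eigenvalue is
\[
\sum_a\big[(r_a)_{jj}-(r_a)_{ll}\big]^2+2g_{jl}+\sum_{m\ne j,l}(g_{jm}+g_{lm}).
\]
Each difference of diagonal entries has variance $4\sigma^2$. Each $g$ is a sum of $\beta k$ squared Gaussians of variance $\sigma^2$. All these variables are independent, so averaging the exponential gives (\ref{D}).

On diagonal matrices $\bar K=2L$. By permutation symmetry, $\E e^{-2JL}$ is a multiple of the identity on vectors of zero sum. Taking the trace identifies this multiple as $\mathcal R$. For $N=2$ the non-zero eigenvalue of $L$ is $2g_{12}$.

For $N=3$, $k=1$, $\beta=2$, the three $g_{jl}$ are independent exponential variables of mean $2\sigma^2$. Their sum $\Sigma$ is gamma distributed and independent of the point $(g_{jl}/\Sigma)$, which is uniform in an equilateral triangle. The non-zero eigenvalues of $L$ are $\Sigma(1\pm\varrho)$, where $\varrho$ is the distance from the centre in units of the circumradius. Averaging over $\Sigma$ gives
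\[
\mathcal R=\frac4{\sqrt3}\sum_\pm\int_0^{\pi/3}d\phi\int_0^{1/(2\cos\phi)}\frac{\varrho\,d\varrho}{(1+4x\pm4x\varrho)^3}.
\]
Performing the radial integral yields (\ref{R3}).

\subsection*{Fast redrawing}

For the Gaussian foam with $\beta=2$ one has $\E K=4Nk\sigma^2$ on traceless matrices. Thus
\[
\dot G=(A-w\,\E K)G-w\mathcal M,\qquad \mathcal M(t)=\E\big[(K(t)-\E K)\Phi(t)\big].
\]
Condition on the time $s\ge0$ of the last draw before $t$. The propagator from $s$ to $t$ differs from $e^{(t-s)A}$ by at most $\|K\|W(t-s)$. The part $e^{(t-s)A}\Phi(s)$ is independent of the last recoil and contributes nothing to $\mathcal M$. Since $\E(t-s)\le1/\nu$, we get $\|\mathcal M\|=O(\sigma^4W/\nu)$. Variation of constants, with the decay factor $\exp(-4Nk\sigma^2[J(t)-J(s)])$, gives (\ref{fast}).

\subsection*{Slow redrawing}

Let $w\equiv w_0$ and $\widetilde G=e^{\nu t}G$. Conditioning on the first redrawing gives
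\begin{equation}
\widetilde G=F+\nu\,\widetilde G*F=\sum_{n\ge1}\nu^{n-1}F^{*n},
\label{renewal}
\end{equation}
where $*$ is convolution in time. Hats will denote Laplace transforms.

Suppose that $\Gamma_\infty>\nu$. Then $\widetilde G$ decays exponentially, and $\widehat F=(1+\nu\widehat{\widetilde G})^{-1}\widehat{\widetilde G}$ continues meromorphically across $z=0$. Since $F(t)\to0$, we have $z\widehat F(z)\to0$ as $z\downarrow0$, so the origin is not a pole. All derivatives of $\widehat F$ are then bounded near the origin. But (\ref{main}) shows that $\int t^ne^{-zt}\tr F\,dt\to\infty$ as $z\downarrow0$, for any integer $n\ge d$. This contradiction proves (\ref{ceiling}).

For $d>1$ we use a standard argument of renewal theory \cite{cnw}. Split each convolution at $t/2$. Dominated convergence and induction give
\[
\lim_{t\to\infty}t^dF^{*n}(t)=\sum_{i=1}^n\mathcal F^{\,i-1}F_\infty\mathcal F^{\,n-i}.
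\]
One of the $n$ time intervals has length at least $t/n$, so (\ref{upper}) gives $t^d\|F^{*n}\|\le\mathrm{const}\,n^{d+1}\nu_0^{1-n}$. For $\nu<\nu_0$ we may therefore take the limit term by term in (\ref{renewal}), which yields (\ref{lock}). The same mechanism underlies phase transitions in classical reset processes \cite{harris}.

In the two-flavour Gaussian model, symmetry under conjugation by $\sigma_3$ gives $F(t)e_1=\varphi(t)e_1$, with $\varphi$ real. Since $d=1$, $\widehat\varphi(z)\to\infty$ as $z\downarrow0$, while $\widehat\varphi(z)\to0$ as $z\to\infty$. So $\nu\widehat\varphi(z_*)=1$ for some $z_*>0$. By (\ref{renewal}), the transform of $\widetilde Ge_1$ has a pole at $z_*$. Hence $\Gamma_\infty\le\nu-z_*$.

\section*{Appendix C: Distribution of small gaps}

\subsection*{Fixed Hamiltonian}

The spectral radius of $\Phi(t)$ is $e^{-\Delta t}$. It is a continuous function of $\Phi$ and is bounded by $\|\Phi\|$. The averaging argument of Appendix A therefore applies to it, and gives $\E e^{-\Delta t}\sim(w_0t)^{-d}\sum'c_j$. Karamata's theorem \cite{feller} states that, for a non-negative random variable, $\E e^{-\Delta t}\sim ct^{-d}$ as $t\to\infty$ implies $\mathrm{Prob}(\Delta\le s)\sim cs^d/d!$ as $s\to0$. This proves (\ref{gap}).

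\subsection*{Random Hamiltonian}

In the eigenbasis of $H$, the $r_a$ keep their Gaussian distribution. Let $\delta'(H)$ be the least distance between two members of the list formed by $0$ and the $E_j-E_l$ with $j\ne l$. It is continuous in $H$ and almost surely positive.

On the set $\delta'>\delta_0>0$, we have $\mathrm{Prob}(\Delta\le s\,|\,H)\le e\,\E(e^{-\Delta/s}|H)\le\mathrm{const}\,s^d$ uniformly, by (\ref{upper}). We may thus average (\ref{gap}) over this set. It remains to show that
\begin{equation}
\limsup_{s\to0}\ s^{-d}\,\mathrm{Prob}(\Delta\le s,\ \delta'\le\delta_0)
\label{rest}
\end{equation}
tends to zero with $\delta_0$, and is finite for $\delta_0=\infty$. The second statement gives the finiteness of the averaged amplitude, by monotone convergence.

\medskip\noindent\textit{A small gap gives a nearly conserved projector.}
Let $\Delta\le s\le1$. Write $\mathbf R=(H,r_1,\dots,r_k)$ and $\Lambda=1+|\mathbf R|$. Call $Y$ \emph{nearly conserved} if $|[\mathbf R,Y]|\le\mathrm{const}\,\Lambda\sqrt s$, with a constant depending only on $N$, $k$ and $w_0$.

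If $Y$ is Hermitian and $P$ projects above a gap of width $\gamma$ in its spectrum, then $|[\mathbf R,P]|\le|[\mathbf R,Y]|/\gamma$. This is seen in the eigenbasis of $Y$. A nearly conserved Hermitian matrix whose spread is bounded below therefore yields a nearly conserved projector $P\ne0,\mathbf 1$.

Take a traceless eigenvector $X$ of unit norm, with eigenvalue $-\Delta+i\varpi$. Then $w_0\|CX\|^2=\Delta$, and so $\|(A-i\varpi)X\|\le\mathrm{const}\,\Lambda\sqrt s$. By the Leibniz rule, $X^\dagger X$ is nearly conserved. It has unit trace, and there are two cases.
\begin{itemize}
\item If its least eigenvalue is at most $1/(2N)$, its spread is at least $1/(2N)$.
\item Otherwise $\|X^{-1}\|_\infty\le\sqrt{2N}$. The identity $\tr(X^{-1}AX)=0$ then gives $|\varpi|\le\mathrm{const}\,\Lambda\sqrt s$, so $X$ itself is nearly conserved. One of the traceless Hermitian matrices $(X+X^\dagger)/2$ and $(X-X^\dagger)/2i$ has spread at least $1/\sqrt{2N}$.
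\end{itemize}
In both cases we obtain $P$.

For $\beta=1$ the complex conjugate $\bar P$ is also nearly conserved. If $P+\bar P$ has spread at least $\frac12$, it yields a real projector. Otherwise its spectrum lies in $(\frac12,\frac32)$, since it has an eigenvalue $\ge1$ and an eigenvalue $\le1$. Then
\[
(P-\bar P)^2=1-(P+\bar P-1)^2\ge\tfrac34 .
\]
The projector $P'$ on the positive spectrum of $P-\bar P$ is nearly conserved and satisfies $\bar P'=\mathbf 1-P'$.

We may thus take $P$ in one of finitely many orbits of the invariance group $O(N)$ or $U(N)$. Let $n_1$ be the dimension of the orbit. Let $n_2$ be the codimension, among matrices of class $\beta$, of those that commute with $P$.
\begin{itemize}
\item For projectors of class $\beta$ and rank $m$, $n_1=n_2=\beta m(N-m)$.
\item For $\beta=1$, $N=2m$ and $\bar P=\mathbf 1-P$, $n_1=m(m-1)$ and $n_2=m(m+1)$.
\end{itemize}
In all cases $(k+1)n_2-n_1\ge2d$. Equality holds only in the first case, with $m=1$ or $m=N-1$.

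\medskip\noindent\textit{The probability of such a projector.}
If $P$ is nearly conserved, then so is every projector of its orbit within distance $\sqrt s$, with a larger constant. These projectors have invariant measure at least $\mathrm{const}\,s^{n_1/2}$. By Fubini's theorem and the invariance of the ensemble, the orbit contributes to the probability in (\ref{rest}) at most
\[
\mathrm{const}\;s^{-n_1/2}\;\mathrm{Prob}\big(|[\mathbf R,P_0]|\le\mathrm{const}\,\Lambda\sqrt s,\ \delta'\le\delta_0\big),
\]
where $P_0$ is a fixed point of the orbit.

Decompose $\mathbf R=\mathbf R_\parallel+\mathbf R_\perp$ orthogonally, with $\mathbf R_\parallel$ the part that commutes with $P_0$. The two parts are independent Gaussians. The second has $(k+1)n_2$ real components, and $|\mathbf R_\perp|=|[\mathbf R,P_0]|$. For small $s$ the condition implies $|\mathbf R_\perp|\le\mathrm{const}\,\sqrt s\,(1+|\mathbf R_\parallel|)$. The contribution is therefore $O(s^{[(k+1)n_2-n_1]/2})$, and (\ref{rest}) is finite.

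Only the orbits with $(k+1)n_2-n_1=2d$ survive in the limit. For these, rescale $\mathbf R_\perp$ by $\sqrt s$ and apply Fatou's lemma, using the continuity of $\delta'$. Their contribution to (\ref{rest}) is at most
\[
\mathrm{const}\;\E\left[(1+|\mathbf R_\parallel|)^{(k+1)n_2}\,;\ \delta'(H_\parallel)\le\delta_0\right].
\]
The eigenvalues of the block-diagonal Gaussian matrix $H_\parallel$ have a joint density, so $\delta'(H_\parallel)>0$ almost surely. The last expression thus tends to zero with $\delta_0$, which completes the proof of (\ref{gap}).

\end{document}
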